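\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{colonequals}
\usepackage{hyperref}
\hypersetup{colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Repart}{Re}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\aunder}{\pmb{a}}
\newcommand{\bunder}{\pmb{b}}
\newcommand{\defi}[1]{\emph{\textsf{#1}}}

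\begin{document}

\title{Zeta functions of Euler's cyclic covers by Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
Kelly and Voight partially compactified the cyclic covers attached to Euler's hypergeometric integral, and factored their zeta functions into hypergeometric $L$-series and twisted zeta functions of tori. We give a short proof of their theorem. On the normalized cover, a single character sum counts the points of every fiber, branched or not. One Fourier inversion then produces all the factors, with no stratification and no cancellation argument.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Euler's integral presents a hypergeometric function as a multiplicative convolution of functions $x^{\alpha}(1-x)^{\beta-\alpha}$. Its Mellin transform is therefore a product of beta functions. We use the finite field version of this remark to compute the zeta function of the variety on which the integrand lives.

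Fix integers $m,n\geq 1$ and vectors $\aunder,\bunder\in\Z^n$, and put $c_i\colonequals b_i-a_i$. We work over $\Z[1/m]$, with a parameter $t\in\PP^1\smallsetminus\{0,1,\infty\}$. Let $V$ be the family of hypersurfaces $tx_1\cdots x_n=1$ in $\Gm^n$, and let $U\subseteq V$ be the open set where no $x_i$ equals $1$. The integrand defines a $\mu_m$-cover of $U$,
\begin{equation}\label{eqn:Y}
Y\colon\quad y^m=\prod_{i=1}^n(-x_i)^{a_i}(1-x_i)^{c_i}.
\end{equation}
Kelly--Voight \cite{KV} discovered that the zeta function of this cover factors neatly, for all choices of exponents, once the cover is suitably extended over $V$.

\subsection{Results}

For a positive divisor $d$ of $m$, let
\begin{equation}\label{eqn:D}
D=D_d\colonequals\{i : d\mid c_i\},\qquad e=e_d\colonequals\#D.
\end{equation}
Following \cite{KV}, we call the parameters $\aunder/d,\bunder/d$ \defi{nondegenerate} if $D$ is empty. We call them \defi{isotypically degenerate} if $D$ is nonempty and the $a_i$ with $i\in D$ are all congruent modulo $d$. For brevity we apply these adjectives to $d$ itself.

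Given $t\in\Q\smallsetminus\{0,1\}$, let $S$ consist of the primes at which one of $m$, $t$, $t-1$ is not a unit. For a family $X$ with fiber $X_t$, put
\[
Z_p(X_t,T)\colonequals\exp\sum_{r\geq1}\#X_t(\F_{p^r})\frac{T^r}{r},\qquad
\zeta_S(X_t,s)\colonequals\prod_{p\notin S}Z_p(X_t,p^{-s}).
\]
We prove the following theorem, which is \cite[Theorem 1.2.4]{KV}.

\begin{thm}[Kelly--Voight]\label{thm:main}
The cover $Y\to U$ has a $\mu_m$-equivariant partial compactification $X\to V$ such that, for every $t\in\Q\smallsetminus\{0,1\}$,
\[
\zeta_S(X_t,s)=\prod_{d\mid m}
\begin{cases}
L_S(H(\aunder/d,\bunder/d,t),\Q(\zeta_d),s), & \text{$d$ nondegenerate;}\\
\zeta_S(\Gm^{e-1},\Q(\zeta_d),s,\psi_{\aunder,\bunder,d,t})^{(-1)^{n-e}}, & \text{$d$ isotypically degenerate;}\\
1, & \text{otherwise.}
\end{cases}
\]
Here $\psi_{\aunder,\bunder,d,t}$ is the Hecke Grossencharacter of $\Q(\zeta_d)$ given by \eqref{eqn:psi}.
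\end{thm}

The Euler factors on the right are recalled in \eqref{eqn:torus} and \eqref{eqn:Lp}, and the identity holds prime by prime.

The proof has two steps. We take for $X$ the standard normalized cyclic cover, and show that
\[
\#X_t(\F_q)=\sum_{\chi^m=\eps}\ \sum_{tx_1\cdots x_n=1}\ \prod_{i=1}^n\chi^{a_i}(-x_i)\,\chi^{c_i}(1-x_i),
\]
where the trivial character $\eps$ takes the value $1$ at $0$. We then observe that the inner sum is a convolution on $\F_q^\times$. If $\chi$ has order $d$, the factors with $i\in D$ are characters of this group, so each has Fourier transform supported at one point. The three cases of the theorem say that there is no such point, that these points coincide, or that two of them differ.

\subsection{Comparison to previous results}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. (We cite \cite{KV} by the numbering of its arXiv version.) It cuts the compactification into strata indexed by subsets of $\{1,\dots,n\}$, identifies each stratum with a twist of a smaller cover, and splits each point count into primitive parts. In the degenerate cases it then pairs off strata, evaluates Jacobi sums case by case, and finds a M\"obius-like cancellation in a sum over subsets \cite[\S\S 3.2, 4.2, 5.1--5.3]{KV}. None of these steps is needed here. Apart from elementary facts about characters, we quote only the Hasse--Davenport relation, Weil's theorem on Jacobi sums, and Artin reciprocity. They serve only to recognize an explicit product of Jacobi sums as the value of a Grossencharacter.

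Our tools are classical. The algebra defining $X$ is the one Esnault--Viehweg \cite[\S 3]{EV} use to normalize a cyclic cover; see also Koll\'ar \cite[2.11]{Kollar}. For curves, the desingularization of Euler's covers was studied by Archinard \cite{Archinard}. The convention $\eps(0)=1$ is that of Ireland--Rosen \cite[Chapter 8]{IR}, and our count of a branched fiber is an instance of Artin's rule for ramified Euler factors.

Point counts on covers like \eqref{eqn:Y} go back to Koblitz \cite{Koblitz}; see also Fuselier--Long--Ramakrishna--Swisher--Tu \cite{FLRST}. The convolution point of view is that of Katz \cite[Chapter 8]{Katz}. Fourier inversion is a standard device in the subject, used for instance by Beukers--Cohen--Mellit \cite{BCM}, Otsubo \cite{Otsubo}, and Abdelraouf \cite{Abdelraouf}. In particular, the nondegenerate case of Proposition~\ref{prop:eval} is known: it appears in \cite[\S 3.1]{Otsubo}, and in \cite[Proposition 4.5.1]{KV} with a proof by the same orthogonality relation. What we add is the observation that the boundary of $X$ can be absorbed into the convolution, after which the degenerate cases need no separate argument.

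Theorem~\ref{thm:main} asserts that a compactification exists, and ours is not defined by the equations of \cite{KV}. In \S\ref{sec:KVmodel} we check that the two have the same point counts, so the proof covers their model as well.

\section{The normalized cyclic cover}

In this section we construct $X$ and describe its fibers over $V$.

\subsection{Partial compactification}\label{sec:X}

Let $R$ be the coordinate ring of $V$, which is a domain. Put $u\colonequals\prod_i(-x_i)^{a_i}\in R^\times$ and $\Delta\colonequals\prod_i(1-x_i)$. The coordinate ring of $Y$ is free over $R[1/\Delta]$ with basis $1,y,\dots,y^{m-1}$. In it, define
\begin{equation}\label{eqn:yk}
y_k\colonequals y^k\prod_{i=1}^n(1-x_i)^{-\lfloor kc_i/m\rfloor}\qquad(k\geq0).
\end{equation}
Then $y_0=1$ and $y_{k+m}=uy_k$. Also $y_jy_k\in Ry_{j+k}$, because $\lfloor\alpha\rfloor+\lfloor\beta\rfloor\leq\lfloor\alpha+\beta\rfloor$. Hence
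\[
A\colonequals Ry_0\oplus Ry_1\oplus\dots\oplus Ry_{m-1}
\]
is a subring, and we set $X\colonequals\Spec A$.

The map $X\to V$ is finite and flat of degree $m$. Inverting $\Delta$ recovers the coordinate ring of $Y$, so $Y$ is the preimage of $U$. It is dense in $X$, and in each fiber $X_t$, because $A$ is free over $R$ and $\Delta$ is a nonzerodivisor on $V$ and on each $V_t$. The action $y\mapsto\zeta y$ of $\mu_m$ extends by $y_k\mapsto\zeta^ky_k$. Thus $X$ is an equivariant partial compactification of $Y$ over $V\supseteq U$.

\subsection{Fibers}

Let $F$ be a finite field of characteristic prime to $m$. For $x\in V(F)$, put
\begin{equation}\label{eqn:hw}
h\colonequals\gcd\bigl(\{m\}\cup\{c_i : x_i=1\}\bigr),\qquad
w\colonequals u(x)\prod_{i\,:\,x_i\neq1}(1-x_i)^{c_i}\in F^\times.
\end{equation}

\begin{lem}\label{lem:fiber}
The number of points of $X(F)$ above $x$ is $\#\{z\in F : z^h=w\}$.
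\end{lem}

\begin{proof}
The fiber is the spectrum of an $F$-algebra $A_x$ with basis $y_0,\dots,y_{m-1}$. Let $\ell\colonequals m/h$, so that $\ell\mid k$ if and only if $kc_i/m\in\Z$ for every $i$ with $x_i=1$. By \eqref{eqn:yk}, in $A$ we have
\[
y_k^{\,j}=y_{jk}\prod_{i=1}^n(1-x_i)^{\lfloor jkc_i/m\rfloor-j\lfloor kc_i/m\rfloor}.
\]
If $\ell\nmid k$ and $j=m$, then some factor with $x_i=1$ has positive exponent. So $y_k$ is nilpotent in $A_x$ whenever $\ell\nmid k$.

If $k=\ell$, then every factor with $x_i=1$ has exponent zero. So $y_\ell^{\,j}\in F^\times y_{j\ell}$ in $A_x$, and
\[
y_\ell^{\,h}=w'\colonequals u(x)\prod_{i\,:\,x_i\neq1}(1-x_i)^{c_i-h\lfloor c_i/h\rfloor}.
\]
Therefore the basis vectors $y_k$ with $\ell\mid k$ span a subalgebra isomorphic to $F[z]/(z^h-w')$. This subalgebra is reduced, since $hw'\neq0$ in $F$. The other basis vectors are nilpotent, so it maps isomorphically onto the quotient of $A_x$ by its nilradical. The $F$-points of the fiber thus correspond to the roots of $z^h=w'$ in $F$. Finally, $w/w'$ is an $h$th power in $F^\times$.
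\end{proof}

\section{Character sums and \texorpdfstring{$L$}{L}-series}

In this section we evaluate one Jacobi sum and define the factors in Theorem~\ref{thm:main}.

\subsection{Setup}\label{sec:setup}

From now on we fix $t\in\Q\smallsetminus\{0,1\}$, and $F$ denotes a field with $q$ elements and characteristic $p\notin S$. We extend each character $\lambda\colon F^\times\to\C^\times$ to $F$ by
\begin{equation}\label{eqn:zero}
\lambda(0)\colonequals
\begin{cases}1, & \text{if $\lambda$ is the trivial character $\eps$;}\\ 0, & \text{otherwise.}\end{cases}
\end{equation}
An expression such as $\chi^c(0)$ always means the value at $0$ of the character $\chi^c$. For a nontrivial additive character $\Theta$ of $F$, the \defi{Gauss sum} is $g(\lambda)\colonequals\sum_{x\in F^\times}\lambda(x)\Theta(x)$. It is never zero, and it does not involve \eqref{eqn:zero}.

Let $d\mid m$, and let $\frakp$ be a prime of $\Z[\zeta_d]$ above $p$. Its residue field $\F_\frakp$ has $p^f$ elements, where $f=f_d$ is the order of $p$ modulo $d$. The \defi{power residue character} $\chi_\frakp$ is the character of $\F_\frakp^\times$ of order $d$ with $\chi_\frakp(x)\equiv x^{(p^f-1)/d}\pmod{\frakp}$. We write $\chi_{\frakp,r}\colonequals\chi_\frakp\circ\Nm$ for its lift to the extension of $\F_\frakp$ of degree $r$.

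\subsection{Jacobi sums}

For characters $\lambda,\nu$ of $F^\times$, the role of the beta function is played by
\[
B(\lambda,\nu)\colonequals\sum_{x\in F^\times}\lambda(-x)\,\nu(1-x).
\]

\begin{lem}\label{lem:B}
We have $B(\eps,\eps)=q-1$, and $B(\lambda,\eps)=0$ for $\lambda\neq\eps$. If $\nu\neq\eps$, then for every $\lambda$,
\[
B(\lambda,\nu)=\frac{g(\lambda)\,g(\lambda^{-1}\nu^{-1})}{g(\nu^{-1})}.
\]
\end{lem}

\begin{proof}
The first assertion is orthogonality, since $\eps(1-x)=1$ for all $x$. If $\nu\neq\eps$, then $g(\nu^{-1})\nu(z)=\sum_{v\in F^\times}\nu^{-1}(v)\Theta(vz)$ for all $z\in F$, both sides being zero at $z=0$. So
\[
g(\nu^{-1})B(\lambda,\nu)=\sum_{v\in F^\times}\nu^{-1}(v)\Theta(v)\sum_{x\in F^\times}\lambda(-x)\Theta(-vx).
\]
The inner sum is $\lambda^{-1}(v)g(\lambda)$, and the formula follows.
\end{proof}

\subsection{Hecke Grossencharacters}

We quote three classical results.
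\begin{enumerate}
\item[(i)] \emph{Hasse--Davenport} \cite[Chapter 11, \S 4]{IR}. On the extension of $F$ of degree $r$, with additive character $\Theta\circ\Tr$, we have $-g(\lambda\circ\Nm)=(-g(\lambda))^r$. (For $\lambda=\eps$ both sides are $1$.)
\item[(ii)] \emph{Weil} \cite{Weil}. If $(j,k)\not\equiv(0,0)\pmod d$, then $\frakp\mapsto-\sum\chi_\frakp^j(v)\chi_\frakp^k(z)$ defines a Hecke Grossencharacter of $\Q(\zeta_d)$, unramified outside $d$. The sum is over $v,z\in\F_\frakp^\times$ with $v+z=-1$.
\item[(iii)] \emph{Artin reciprocity for a Kummer extension.} If $v\in\Z[S^{-1}]^\times$, then $\frakp\mapsto\chi_\frakp(v)$ defines a Hecke character of $\Q(\zeta_d)$ of finite order, unramified outside $S$.
\end{enumerate}

Suppose that $d$ is isotypically degenerate, and let $a_0$ be the common residue modulo $d$ of the $a_i$ with $i\in D$. For a character $\chi$ of $F^\times$ of order $d$, define
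\begin{equation}\label{eqn:psi}
\Psi(\chi)\colonequals\chi^{-a_0}((-1)^nt)\prod_{i\notin D}\bigl(-B(\chi^{a_i-a_0},\chi^{c_i})\bigr),
\qquad
\psi_{\aunder,\bunder,d,t}(\frakp)\colonequals\Psi(\chi_\frakp).
\end{equation}

\begin{lem}\label{lem:psi}
The function $\psi=\psi_{\aunder,\bunder,d,t}$ defines a Hecke Grossencharacter of $\Q(\zeta_d)$, unramified outside $S$, and $\Psi(\chi_{\frakp,r})=\psi(\frakp)^r$ for all $r\geq1$.
\end{lem}

\begin{proof}
For $d\nmid k$, the substitution $(v,z)=(-x,x-1)$ shows that $-B(\chi_\frakp^j,\chi_\frakp^k)$ is $\chi_\frakp^k(-1)$ times the value in (ii). So $\psi$ is a product of characters of types (ii) and (iii). On replacing $\chi_\frakp$ by $\chi_{\frakp,r}$, the first factor of $\Psi$ is raised to the $r$th power because $(-1)^nt\in\F_\frakp$. The same holds for the other factors by Lemma~\ref{lem:B} and (i).
\end{proof}

The \defi{twisted zeta function} $\zeta_S(\Gm^{e-1},\Q(\zeta_d),s,\psi)$ is the product over $p\notin S$, at $T=p^{-s}$, of
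\begin{equation}\label{eqn:torus}
\prod_{\frakp\mid p}\exp\sum_{r\geq1}(p^{fr}-1)^{e-1}\psi(\frakp)^r\,\frac{T^{fr}}{r}.
\end{equation}

\subsection{Hypergeometric \texorpdfstring{$L$}{L}-series}

Suppose that $d$ is nondegenerate. For a character $\chi$ of $F^\times$ of order $d$, the \defi{period-normalized hypergeometric sum} is
\begin{equation}\label{eqn:H}
H(\chi)\colonequals\frac{-1}{q-1}\sum_{\rho}\rho((-1)^nt)\prod_{i=1}^n\frac{g(\chi^{a_i}\rho)\,g(\chi^{-b_i}\rho^{-1})}{g(\chi^{a_i-b_i})},
\end{equation}
where $\rho$ runs over all characters of $F^\times$. The series $L_S(H(\aunder/d,\bunder/d,t),\Q(\zeta_d),s)$ is the product over $p\notin S$, at $T=p^{-s}$, of
\begin{equation}\label{eqn:Lp}
\prod_{\frakp\mid p}\exp\sum_{r\geq1}-H(\chi_{\frakp,r})\,\frac{T^{fr}}{r}.
\end{equation}
These are the definitions of \cite[\S\S 4.4, 4.6]{KV}. There $\chi$ is written $\omega^{k/d}$, the sum is written $H_q(k\aunder/d,k\bunder/d,t)$, and the primes above $p$ are indexed by $k\in(\Z/d\Z)^\times/\langle p\rangle$.

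\section{Point counts}

In this section we count the points of $X_t$ and prove Theorem~\ref{thm:main}.

\subsection{The point count as a character sum}

For a character $\chi$ of $F^\times$, put
\[
N(\chi)\colonequals\sum_{\substack{x\in(F^\times)^n\\ tx_1\cdots x_n=1}}\ \prod_{i=1}^n\chi^{a_i}(-x_i)\,\chi^{c_i}(1-x_i).
\]

\begin{prop}\label{prop:count}
We have $\#X_t(F)=\sum_{\chi^m=\eps}N(\chi)$.
\end{prop}

\begin{proof}
Fix $x\in V_t(F)$, with $h$ and $w$ as in \eqref{eqn:hw}, and suppose $\chi^m=\eps$. The term of $N(\chi)$ at $x$ is $\chi(w)\prod_{i\,:\,x_i=1}\chi^{c_i}(0)$. By \eqref{eqn:zero}, it equals $\chi(w)$ if $\chi^h=\eps$, and $0$ otherwise. So $x$ contributes
\[
\sum_{\chi^h=\eps}\chi(w)=\#\{z\in F : z^h=w\}
\]
to the right side. By Lemma~\ref{lem:fiber}, this is its contribution to the left side.
\end{proof}

\subsection{Fourier inversion}

One formula now gives all three cases.

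\begin{prop}\label{prop:eval}
If $\chi$ has order $d\mid m$, then
\[
N(\chi)=
\begin{cases}
-H(\chi), & \text{$d$ nondegenerate;}\\
(-1)^{n-e}(q-1)^{e-1}\Psi(\chi), & \text{$d$ isotypically degenerate;}\\
0, & \text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
On $(F^\times)^n$, the indicator function of the condition $tx_1\cdots x_n=1$ is
\[
\frac1{q-1}\sum_\rho\rho((-1)^nt)\prod_{i=1}^n\rho(-x_i).
\]
Inserting it separates the variables:
\begin{equation}\label{eqn:fourier}
N(\chi)=\frac{1}{q-1}\sum_\rho\rho((-1)^nt)\prod_{i=1}^nB(\chi^{a_i}\rho,\chi^{c_i}).
\end{equation}
We apply Lemma~\ref{lem:B}, noting that $\chi^{c_i}=\eps$ exactly when $i\in D$. If $D$ is empty, then \eqref{eqn:fourier} is the negative of \eqref{eqn:H}, term by term. If $i\in D$, the $i$th factor is $q-1$ for $\rho=\chi^{-a_i}$ and is zero for every other $\rho$. So all terms vanish unless the $a_i$ with $i\in D$ have a common residue $a_0$ modulo $d$. In that case only $\rho=\chi^{-a_0}$ remains, and by \eqref{eqn:psi} it contributes $(-1)^{n-e}(q-1)^{e-1}\Psi(\chi)$.
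\end{proof}

\subsection{Proof of main result}

It remains to sort the characters by prime ideals.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Take $X$ as in \S\ref{sec:X}. Let $p\notin S$ and $d\mid m$, and write $f=f_d$. The group $F^\times$ has characters of order $d$ only if $q=p^{fr}$ for some $r\geq 1$. In that case they correspond bijectively to the ring homomorphisms $\iota\colon\Z[\zeta_d]\to F$, by the rule $\iota(\chi(x))=x^{(q-1)/d}$.

Each prime $\frakp\mid p$ is the kernel of exactly $f$ of these homomorphisms. Such an $\iota$ makes $F$ an extension of $\F_\frakp$ of degree $r$, and it identifies $\chi$ with $\chi_{\frakp,r}$ because $\Nm(x)=x^{(q-1)/(p^f-1)}$. Since $t$ lies in the prime field, $N(\chi)$ depends only on the isomorphism class of the pair $(F,\chi)$. So the sum of $N(\chi)$ over the characters of order $d$ is $f\sum_{\frakp\mid p}N(\chi_{\frakp,r})$. In $\log Z_p$ this sum is multiplied by $T^{fr}/(fr)$, and Proposition~\ref{prop:count} gives
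\[
Z_p(X_t,T)=\prod_{d\mid m}\ \prod_{\substack{\frakp\subset\Z[\zeta_d]\\ \frakp\mid p}}\exp\sum_{r\geq1}N(\chi_{\frakp,r})\frac{T^{f_dr}}{r}.
\]
By Proposition~\ref{prop:eval} and Lemma~\ref{lem:psi}, the factor indexed by $d$ is, in the three respective cases, \eqref{eqn:Lp}, the power $(-1)^{n-e}$ of \eqref{eqn:torus}, or $1$. Now put $T=p^{-s}$ and multiply over $p\notin S$. All the products converge absolutely for $\Repart s>n$, since $|N(\chi)|\leq q^{n-1}$.
\end{proof}

\subsection{The model of Kelly and Voight}\label{sec:KVmodel}

The proof is complete; this subsection only matches our objects with those of \cite{KV}. There one first arranges that $a_i,c_i\geq0$ by adding multiples of $m$. For $k\mid d\mid m$, let
\[
P_{k,d}\colonequals\prod_{i\,:\,k\mid a_i,\ d\nmid a_i}(-x_i)^{a_i/k}\prod_{i\,:\,k\mid c_i,\ d\nmid c_i}(1-x_i)^{c_i/k}.
\]
The compactification $X'\to V$ of \cite[\S 3.2]{KV} has a coordinate $z_d$ for each $d\mid m$. Its equations are $z_1=1$ and
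\[
E_{k,d}\colon\quad z_d^{d/k}=z_kP_{k,d}\qquad(k\mid d\mid m).
\]

\begin{prop}
Lemma~\textup{\ref{lem:fiber}} also holds for $X'$. Hence $X'_t$ and $X_t$ have the same zeta function.
\end{prop}

\begin{proof}
Fix $x\in V(F)$. If $d\nmid h$, then $P_{k,d}(x)=0$ for every $k$ dividing both $d$ and $h$. So the equations $E_{1,d}$ force $z_d=0$ for all $d\nmid h$, and then every $E_{k,d}$ with $d\nmid h$ reads $0=0$.

If $d\mid h$, then $P_{d,h}(x)\neq0$, so $E_{d,h}$ says that $z_d=z_h^{h/d}/P_{d,h}(x)$. These values satisfy every $E_{k,d}$ with $d\mid h$, because $P_{k,h}=P_{k,d}P_{d,h}^{d/k}$. The remaining equation $z_1=1$ becomes $z_h^h=P_{1,h}(x)$, and $w/P_{1,h}(x)$ is an $h$th power in $F^\times$.
\end{proof}

\begin{rmk}\label{rmk:conventions}
We record how we read three conventions in \cite{KV}. First, $\zeta_S$ is the product of the factors $Z_p$, as in \cite[(5.4.1)]{KV}, and not of their inverses. Second, the multiplicity $e$ counts degenerate indices, as in \cite[Theorem 5.3.1(b)]{KV}; see \S\ref{sec:conic}. Third, in terms of $J(\lambda,\nu)\colonequals\sum_{x\neq0,1}\lambda(x)\nu(1-x)$, formula \eqref{eqn:psi} reads
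\[
\Psi(\chi)=\chi^{-a_0}(t)\,\chi^{a_1+\dots+a_n}(-1)\prod_{i\notin D}\bigl(-J(\chi^{a_i-a_0},\chi^{c_i})\bigr).
\]
Since $-J(\lambda,\lambda^{-1})=\lambda(-1)$ for $\lambda\neq\eps$, this is the character \cite[(5.4.2)]{KV}, with the symbols $\psi_{\alpha,\beta}$ there taken to be $-J(\omega^\alpha,\omega^\beta)$. The minus sign is the one required by the Hasse--Davenport relation.
\end{rmk}

\begin{rmk}
Theorem~\ref{thm:main} does not assert smoothness, and neither model is smooth in general. For $m=2$, $\aunder=(0,0,0)$ and $\bunder=(1,1,1)$, both are given by $y^2=(1-x_1)(1-x_2)(1-x_3)$, which is singular above $x=(1,1,1/t)$.
\end{rmk}

\section{Examples}

We close with two examples that can be checked by hand.

\subsection{Conic}\label{sec:conic}

Let $m=2$, $\aunder=(0,0)$ and $\bunder=(1,0)$. Then $X_t$ is the curve $y^2=1-x_1$ with $x_1\neq0$, so $X_t\simeq\A^1\smallsetminus\{\pm1\}$ has $q-2$ points. The divisor $d=1$ has $e=2$ and contributes $q-1$. The divisor $d=2$ has $D=\{2\}$, $e=1$ and $\psi=1$, and contributes $-1$. Here the degenerate value $0$ occurs twice in $\aunder/2$, but only the degenerate index counts toward $e$.

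\subsection{Quartic cover}

Let $m=4$, $\aunder=(1,0)$ and $\bunder=(3,2)$, as in \cite[\S 6.1]{KV}, and take $t=3$ and $F=\F_5$. The points of $V_t(F)$ are $(1,2)$, $(2,1)$, $(3,4)$, $(4,3)$. Their pairs $(h,w)$ are $(2,4)$, $(2,3)$, $(4,2)$, $(4,1)$, so Lemma~\ref{lem:fiber} gives $\#X_t(F)=2+0+0+4=6$.

All three cases of Proposition~\ref{prop:eval} occur. The divisor $d=1$ contributes $q-1=4$. The divisor $d=2$ contributes $0$, since $D=\{1,2\}$ and $a_1\not\equiv a_2\pmod 2$. The divisor $d=4$ is nondegenerate. If $\chi(2)=\zeta_4$, then
\[
B(\chi^j,\chi^2)=-1,\quad -1-2\zeta_4,\quad -1,\quad -1+2\zeta_4\qquad(j=0,1,2,3),
\]
and \eqref{eqn:fourier} gives $-H(\chi^{\pm1})=1\pm\zeta_4$. The total is $4+0+2=6$.

\end{document}
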